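# Mass and Motion of a Charge in Two-Dimensional Nonrelativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared behavior of the mass of a nonrelativistic charge $q$ coupled to the quantized radiation field in two space dimensions, for arbitrary $q\neq0$ and without dipole approximation. With $\kappa=q^2/4\pi$, the renormalized mass is $\kappa\log(1/\sigma)+O(1)$ at infrared cutoff $\sigma$, and $\kappa\log(1/\lambda)+\mathrm{const}+o(1)$ at frequency $\lambda$. This is the law predicted by the electrodynamic description of superfluid vortices. Without infrared cutoff, the mass shell is flat, and every state travels a distance at most of order $t/\log t$ in time $t$. This rate is sharp.

## I. The problem, the model, and the plan of the proofs

A charge carries its field along, and the field adds to its inertia. In three dimensions, the contribution of long wavelengths is finite. In two dimensions, the electrostatic energy of a charge $q$ stored in the modes $\sigma<|k|\le\Lambda$ is
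$$M_\sigma:=\kappa\log(\Lambda/\sigma),\qquad \kappa:=q^2/4\pi, \tag{I.1}$$
which diverges as $\sigma\to0$. We ask whether the inertial mass of a quantum particle diverges with it, and how such a particle moves.

The first question is known from the theory of superfluids, where vortices play the role of charges and phonons that of photons. Popov [15] assigned to a vortex the mass (I.1) through Einstein's relation, and Duan [6] also found a divergent mass, while Baym and Chandler [3] argued that the mass is negligible. A mass growing like the logarithm of the inverse frequency was obtained in [7], [1]. Thouless and Anglin [17] review the conflicting answers and stress that the mass may depend on how it is measured. These works rest on prescribed trajectories, mean-field equations or formal expansions. To our knowledge, the logarithmic law has not been proven for a quantum particle whose recoil is retained. Perturbation theory in the charge does not decide the matter, because its expansion parameter is $M_\sigma$ rather than $\kappa$.

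We treat the problem in the translation invariant Pauli–Fierz model. Let $E_\sigma(P)$ be the lowest energy at total momentum $P$ and infrared cutoff $\sigma$. There are two natural definitions of the mass. For $\sigma>0$, one sets
$$\frac1{m_\sigma}:=\frac{\partial^2E_\sigma}{\partial P_1^2}(0). \tag{I.2}$$
For $\sigma=0$, one applies a weak force proportional to $e^{\lambda t}$ to the ground state $\psi$ at $P=0$, and divides the force by the acceleration. Linear response gives
$$\frac1{m(\lambda)}:=1-2\Big\langle v_1\psi,\frac{K}{K^2+\lambda^2}\,v_1\psi\Big\rangle , \tag{I.3}$$
where $v$ is the velocity operator and $K$ is the Hamiltonian minus its ground state energy.

*Main results*

The following statements hold for all $\kappa>0$ and $\Lambda>0$.

1) Let $\mathcal E_\mu(P):=\sqrt{\mu^2+P^2}-\mu$. There is a constant $C_0$ such that, for all small $\sigma$ and **all** $P\in\mathbb R^2$,
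$$\mathcal E_{M_\sigma+C_0}(P)\le E_\sigma(P)-E_\sigma(0)\le \mathcal E_{M_\sigma-C_0}(P). \tag{I.4}$$
The mass $m_\sigma$ exists, and $|m_\sigma-M_\sigma|\le C_0$. Thus the nonrelativistic particle acquires a relativistic dispersion law with Popov's mass.

2) For $\sigma=0$, the lowest energy does not depend on $P$. It is an eigenvalue if and only if $P=0$, and this eigenvalue is simple.

3) There is a finite constant $m_*$ such that
$$m(\lambda)=\kappa\log(\Lambda/\lambda)+m_*+o(1),\qquad\lambda\to0. \tag{I.5}$$
The mean square displacement in the ground state is asymptotic to $\pi t/(\kappa\log^2t)$.

4) For $\sigma=0$, the position $x(t)$ is at most of order $t/\log t$, in probability, in every state. For regular states $\Psi$ of excitation energy at most $\delta$, where $\delta>0$ is arbitrary,
$$\limsup_{t\to\infty}\Big\|\Big(\frac{\kappa\log t}{t}\,x(t)-P\Big)\Psi\Big\|\le C\sqrt\delta\,(1+\delta)\|\Psi\|. \tag{I.6}$$
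There are such states with arbitrarily small $\delta$ and with momentum concentrated near any prescribed value.

We do not prove that $m_\sigma-M_\sigma$ converges, nor that $x(t)\log t/t$ has a limit. The model contains no Magnus force, and we do not derive it from a Bose gas.

The closest rigorous results concern three dimensions. There, at small coupling, the renormalized mass stays bounded as $\sigma\to0$; see Bach, Chen, Fröhlich and Sigal [2], Chen [5], and Fröhlich and Pizzo [8]. A nonperturbative construction of the ground state at $P=0$ is due to Hasler and Siebert [12]. For the ultraviolet growth of the mass, see [9]. In two dimensions without infrared cutoff, the vector potential is not even bounded relative to the square root of the field energy. In the dipole approximation the model becomes linear, and anomalous spreading laws for linear models are derived in [10]. Betz, Schmidt and Sellke [4] prove subdiffusive bounds for Brownian paths with long-range pair interactions, which point to an infinite mass in related polaron models.

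From earlier work we use the velocity-dependent Bogoliubov transformation and the resulting form of the Hamiltonian, as presented in [8]. We also use the Schrödinger representation in which Hiroshima [13], [14] proved positivity of the semigroup and the inequality $E(P)\ge E(0)$. The compactness argument in Section IV follows the strategy of [11], [12].

### I.1 The model

*Hilbert space.* Planck's constant, the speed of light and the bare mass are set to one. For $0\le\sigma\le\Lambda$, let $\mathcal F_\sigma\subset\mathcal F_0$ be the symmetric Fock space over
$$\mathfrak h_\sigma:=L^2(\{k\in\mathbb R^2:\sigma<|k|\le\Lambda\}),$$
with vacuum $\Omega$. Photons with $|k|>\Lambda$ do not interact and are omitted. With $\omega(k):=|k|$, we set
$$N:=d\Gamma(1),\quad H^f:=d\Gamma(\omega),\quad P^f:=d\Gamma(k),\quad \Phi(f):=\tfrac1{\sqrt2}\big(a(f)+a^*(f)\big).$$
These operators, and the Weyl operators, act continuously on $\mathcal D:=\bigcap_nD(N^n)$.

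*Hamiltonian.* There is one transverse polarization, and the coupling function is
$$g(k):=(\kappa/\pi)^{1/2}\,|k|^{-3/2}\,(-k_2,k_1).$$
It is real and odd, and $k\cdot g=0$. On $\mathcal F_\sigma$, the vector potential, the velocity and the fiber Hamiltonian are
$$A:=\Phi(g),\qquad v:=P-P^f-A,\qquad H_\sigma(P):=\tfrac12v^2+H^f. \tag{I.7}$$
Self-adjointness is shown in Lemma II.1. We write
$$E_\sigma(P):=\inf\operatorname{spec}H_\sigma(P),\qquad E_\sigma:=E_\sigma(0),\qquad K_\sigma(P):=H_\sigma(P)-E_\sigma,$$
and drop $\sigma$ and $P$ from the operators when no confusion can arise. The function $E_\sigma(P)$ is rotation invariant.

The full Hamiltonian, $\frac12(-i\nabla_x-A(x))^2+H^f$, is represented as $\mathbf H=\int^\oplus H_0(P)\,d^2P$ on $\mathcal H:=L^2(\mathbb R^2;\mathcal F_0)$. The position operator is $x=i\nabla_P$. The displacement $x(t)-x$ acts in each fiber as
$$X(t):=\int_0^te^{isK}\,v\,e^{-isK}\,ds .$$

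*Notation.* Scalar products are antilinear in the first argument. We put $B\circ B':=\frac12(BB'+B'B)$ and $\dot B:=i[H,B]$. The indicator functions of $\{|k|\le\tau\}$ and $\{|k|>\tau\}$ are $1_{\le\tau}$ and $1_{>\tau}$, and $H^f_{\le\tau}:=d\Gamma(1_{\le\tau}\omega)$. Note that $\|1_{\le\tau}g\|^2\le2\kappa\tau$. For $n\ge0$, we set $\tau_n:=\Lambda e^{-n}$, denote by $1_n$ the indicator function of the shell $\tau_{n+1}<|k|\le\tau_n$, and put $N_n:=d\Gamma(1_n)$. Constants $C$ depend only on $\kappa$ and $\Lambda$.

### I.2 Plan of the proofs

We represent states as functions of the electric field. The modulus of such a function already costs the energy $E_\sigma$, so the gradient of its phase is controlled by the excitation energy $K$. Each term of the conserved momentum
$$P=v+P^f+A$$
has an expectation value linear in this gradient. The resulting estimates, proven in Section II, take the place of a small coupling constant.

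In Section III, we apply a Bogoliubov transformation to $H-u\cdot P$, where $u$ is a velocity. It produces the relativistic Lagrangian with mass $M_\sigma$. The remainder is $O(u^2)$ uniformly in $\sigma$, and (I.4) follows by a Legendre transformation. Ground states are studied in Section IV.

The results (I.5) and (I.6) come from the equation of motion of a linear field $Y$, the generator of the Pauli–Fierz transformation. It has the form $\dot Y=Mv-A+v\circ T$, where the last term is due to recoil. In Section V, we solve this equation on the ground state. In Section VI, we correct $Y$ by a quadratic term in each momentum shell. The recoil terms then become summable over the shells, at any energy.

## II. Positivity and current estimates

Throughout this section, $\sigma\ge0$ and $P\in\mathbb R^2$ are arbitrary.

### II.1 Commutators and domains

On $\mathcal D$, the canonical commutation relations give
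$$i[v_j,\Phi(f)]=\operatorname{Im}\langle g_j,f\rangle-\Phi(ik_jf),\qquad \dot\Phi(f)=\Phi(i\omega f)+\sum_jv_j\circ i[v_j,\Phi(f)]. \tag{II.1}$$
For a radial function $0\le c\le1$, let $A[c]:=\Phi(cg)$. If $c/\omega^2$ is bounded, we also define
$$Y_l[c]:=\Phi(icg_l/\omega),\qquad T_{jl}[c]:=\Phi(ck_jg_l/\omega),\qquad M[c]:=\kappa\int_\sigma^\Lambda c(r)\,\frac{dr}r .$$
Since $\langle g_j,cg_l/\omega\rangle=M[c]\delta_{jl}$, we obtain
$$i[v_j,Y_l]=M\delta_{jl}+T_{jl},\qquad \dot Y_l=Mv_l-A_l[c]+\sum_jv_j\circ T_{jl}. \tag{II.2}$$
We will also need the almost conserved quantity
$$Q^\tau:=v+P^f+A[1_{>\tau}]=P-A[1_{\le\tau}],\qquad \dot Q^\tau_l=-\Phi(i\omega1_{\le\tau}g_l)+\sum_jv_j\circ\Phi(ik_j1_{\le\tau}g_l). \tag{II.3}$$

**Lemma II.1.** *$H$ is essentially self-adjoint on $\mathcal D$. For $\varphi\in\mathcal D$,*
$$\|H^f\varphi\|+\|P^f_j\varphi\|+\|(H^f+1)^{1/2}v_j\varphi\|\le C\|(H+1)\varphi\|, \tag{II.4}$$
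$$\|\Phi(f)\varphi\|+\|v_j\circ\Phi(f)\,\varphi\|\le C\|\omega^{-1/2}f\|\,\|(H+1)\varphi\|. \tag{II.5}$$
*In particular, $\|\dot Q^\tau\varphi\|\le C\tau\|(H+1)\varphi\|$.*

*Proof.* Let $\psi\perp(H+1)\mathcal D$, and let $\chi=\chi_0(N/R)$, where $\chi_0$ is real, Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$$0=\operatorname{Re}\langle\psi,(H+1)\chi^2\psi\rangle\ge\|\chi\psi\|^2+\tfrac12\langle\psi,[\chi,[\chi,H]]\psi\rangle .$$
The operator $H$ changes $N$ by at most two, and its off-diagonal blocks have norm $O(R^{3/2})$ for $N\le2R+2$. The double commutator is therefore $O(R^{-1/2})$, and $\psi=0$.

From (II.1) and $k\cdot g=0$ we find $\sum_j[v_j,[v_j,H^f]]=-\|\omega^{1/2}g\|^2$. Hence
$$\operatorname{Re}\langle H^f\varphi,H\varphi\rangle=\|H^f\varphi\|^2+\tfrac12\sum_j\|(H^f)^{1/2}v_j\varphi\|^2-\tfrac14\|\omega^{1/2}g\|^2\|\varphi\|^2 .$$
Together with $v_j^2\le2H$ and $|P^f_j|\le H^f$, this proves (II.4). For (II.5), write $v_j\circ\Phi(f)=\Phi(f)v_j+\frac12[v_j,\Phi(f)]$ and use
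$$\|\Phi(f)\varphi\|\le\sqrt2\,\|\omega^{-1/2}f\|\,\|(H^f)^{1/2}\varphi\|+\|f\|\,\|\varphi\|.\qquad\square \tag{II.6}$$

If $B$ is symmetric and both $B$ and $\dot B$ are $H$-bounded, the identity $i\langle H\varphi,B\varphi'\rangle-i\langle B\varphi,H\varphi'\rangle=\langle\varphi,\dot B\varphi'\rangle$ extends from $\mathcal D$ to $D(H)$. Thus $B$ maps $D(H^2)$ into $D(H)$, and
$$iKB\psi=\dot B\psi\qquad\text{whenever }K\psi=0. \tag{II.7}$$

### II.2 Two diamagnetic inequalities

Let $\mathfrak h^{\mathbb R}:=\{f\in\mathfrak h_\sigma:f(-k)=\overline{f(k)}\}$. Then $\mathfrak h_\sigma=\mathfrak h^{\mathbb R}+i\mathfrak h^{\mathbb R}$, and $\omega$ and $ik_j$ preserve $\mathfrak h^{\mathbb R}$. Real even functions belong to $\mathfrak h^{\mathbb R}$, and real odd functions to $i\mathfrak h^{\mathbb R}$.

We identify $\mathcal F_\sigma$ with the Gaussian $L^2$-space in which $\Omega=1$ and the fields $\Phi(f)$, $f\in\mathfrak h^{\mathbb R}$, are real multiplication operators. In particular, $Y_l$ and $T_{jl}$ are multiplication operators. The complex polynomials in the fields $\Phi(f)$, $f\in\mathfrak h^{\mathbb R}$, form a dense subspace $\mathcal P$ of $\mathcal D$. In this representation:

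- $\sqrt2\,a$ is the gradient $\nabla$, which maps real functions to $\mathfrak h^{\mathbb R}$-valued ones;
- $iP^f_j$ is a real derivation;
- $i\Phi(ih)=\sqrt2\,a(h)-\Phi(h)$ for $h\in\mathfrak h^{\mathbb R}$.

For $G_1,G_2\in i\mathfrak h^{\mathbb R}$ and real polynomials $b_1,b_2$, consider the more general operators
$$v_j=b_j-P^f_j-\Phi(G_j),\qquad H[G,b]:=\tfrac12v^2+H^f .$$
Let $E_\sigma[G]$ be the infimum of $H[G,0]$ over unit vectors in $\mathcal D\subset\mathcal F_\sigma$. A nonzero $\varphi\in\mathcal P$ vanishes only on a null set. We may therefore define real functions $J_j,I_j$ and $\mathfrak h^{\mathbb R}$-valued functions $\xi,\eta$ by
$$\frac{\bar\varphi}{|\varphi|}\,v_j\varphi=J_j+iI_j,\qquad \frac{\bar\varphi}{|\varphi|}\,a\varphi=\xi+i\eta .$$
Since $|\xi(k)|$ and $|\eta(k)|$ are even in $k$,
$$\langle\varphi,H^f\varphi\rangle=\|\omega^{1/2}\xi\|^2+\|\omega^{1/2}\eta\|^2,\qquad\langle\varphi,P^f_j\varphi\rangle=2\langle\xi,ik_j\eta\rangle . \tag{II.8}$$

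**Lemma II.2.** (i) *For every nonzero $\varphi\in\mathcal P$,*
$$\tfrac12\|I\|^2+\|\omega^{1/2}\xi\|^2\ge E_\sigma[G]\,\|\varphi\|^2 .$$

(ii) *If $b$ is constant and $\sigma\le\tau\le\Lambda$, then $H[G,b]-H^f_{\le\tau}\ge E_\tau[G]$ on $\mathcal D$.*

*Proof.* (i) We have $v_j=b_j+iD_j$, where $D_j:=i(P^f_j+\Phi(G_j))$ is the sum of a real derivation and a real linear function $\beta_j$. Hence $|\varphi|I_j=\operatorname{Re}(\bar\varphi D_j\varphi)$. The function $\varrho:=(|\varphi|^2+\varepsilon^2)^{1/2}$ depends smoothly on finitely many Gaussian variables, with polynomially bounded derivatives, so $\varrho\in\mathcal D$. It satisfies
$$\varrho\,D_j\varrho=\operatorname{Re}(\bar\varphi D_j\varphi)+\varepsilon^2\beta_j,\qquad \varrho\,a\varrho=\operatorname{Re}(\bar\varphi\,a\varphi), \tag{II.9}$$
where the second real part is taken with respect to $\mathfrak h^{\mathbb R}$. As $\varepsilon\to0$, we get $\varrho\to|\varphi|$, $D_j\varrho\to I_j$ and $a\varrho\to\xi$ in $L^2$. Now use $\varrho$ as a trial vector for $H[G,0]$.

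(ii) Regard $\varphi\in\mathcal P$ as a polynomial in the modes $|k|>\tau$ with values in the Fock space of the remaining, soft, modes. Put $\varrho:=(\|\varphi\|_{\rm soft}^2+\varepsilon^2)^{1/2}\in\mathcal F_\tau$. Now $v_j$ is the sum of $iD_j$, built from the modes $|k|>\tau$, and a symmetric operator acting on the soft factor. Hence, pointwise,
$$\operatorname{Re}\langle\varphi,D_j\varphi\rangle_{\rm soft}=\operatorname{Im}\langle\varphi,v_j\varphi\rangle_{\rm soft}.$$
The identities (II.9) hold with products replaced by soft scalar products. They give
$$\|D_j\varrho\|\le\|v_j\varphi\|+\varepsilon\|\beta_j\|,\qquad\|\omega^{1/2}a\varrho\|\le\|1_{>\tau}\omega^{1/2}a\varphi\|.$$
Use $\varrho$ as a trial vector in $\mathcal F_\tau$ and let $\varepsilon\to0$. $\square$

Trial vectors without photons below $\tau$ show that $E_\sigma[G]\le E_\tau[G]+\frac14\|1_{\le\tau}G\|^2$, and similarly at momentum $P$. Combining this with the lemma, we obtain, for $\sigma\le\tau\le\Lambda$,
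$$E_\tau\le E_\sigma\le E_\sigma(P)\le E_\tau(P)+\kappa\tau/2 . \tag{II.10}$$
In particular, $K_\sigma(P)\ge0$ and $0\le E_\sigma\le\kappa\Lambda/2$, so $H$ may be replaced by $K$ in Lemma II.1. For constant $b$ and $|G|\le2|g|$, we also get a bound on the energy of the soft photons:
$$H^f_{\le\tau}\le H[G,b]-E_\sigma[G]+2\kappa\tau . \tag{II.11}$$
Finally, $K(P)+p\cdot v+p^2/2=K(P+p)\ge0$ for all $p$. Taking $p=\pm\sqrt{2\lambda}\,\hat n$, with $\hat n$ a unit vector, we find
$$\|(K+\lambda)^{-1/2}\,\hat n\cdot v\,(K+\lambda)^{-1/2}\|\le(2\lambda)^{-1/2},\qquad\lambda>0. \tag{II.12}$$

### II.3 Currents

We return to $G=g$, $b=P$. Let $F_1,F_2$ be real polynomials. Let $h=\sum_\alpha F'_\alpha h_\alpha$ be a finite sum, with real polynomials $F'_\alpha$ and $h_\alpha\in\mathfrak h^{\mathbb R}\cap D(\omega^{-1/2})$. We call
$$\mathcal J(F,h):=\sum_jF_j\circ v_j+\sum_\alpha F'_\alpha\circ\Phi(ih_\alpha)$$
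a *current*. Examples are $v_l$, $A_l[1_{>\tau}]$ and $\sum_jv_j\circ T_{jl}$.

**Lemma II.3.** *For $\varphi\in\mathcal D$,*
$$|\langle\varphi,\mathcal J(F,h)\varphi\rangle|^2\le2\langle\varphi,K\varphi\rangle\,\big\langle\varphi,\big(F_1^2+F_2^2+\|\omega^{-1/2}h\|_{\mathfrak h}^2\big)\varphi\big\rangle,$$
$$|\langle\varphi,P^f_j\varphi\rangle|^2\le4\langle\varphi,K\varphi\rangle\,\langle\varphi,H^f\varphi\rangle .$$

*Proof.* It suffices to take $\varphi\in\mathcal P$. By Lemma II.2(i) and (II.8),
$$\tfrac12\|J\|^2+\|\omega^{1/2}\eta\|^2\le\langle\varphi,K\varphi\rangle .$$
Moreover,
$$\langle\varphi,\mathcal J(F,h)\varphi\rangle=\int|\varphi|\,\big(F\cdot J+\sqrt2\,\langle h,\eta\rangle_{\mathfrak h}\big).$$
Apply the Cauchy–Schwarz inequality to this formula and to the second formula in (II.8). $\square$

**Corollary II.4.** *Let $K\psi=0$, and let $B$ be symmetric and $K$-bounded. Assume that $|\langle\varphi,B\varphi\rangle|\le\|K^{1/2}\varphi\|\,\mathfrak n(\varphi)$ on $\mathcal D$, where the seminorm $\mathfrak n$ is continuous in the graph norm of $K$. Then $B\psi\perp\ker K$ and*
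$$\|K^{-1/2}B\psi\|\le\tfrac12\mathfrak n(\psi).$$
*In particular, $2\|K^{-1/2}v_j\psi\|^2\le\|\psi\|^2$.*

*Proof.* The hypothesis extends to $D(K)$ and implies $\langle\psi,B\psi\rangle=0$. Insert $\varphi=\psi+z\zeta$ and let $z\to0$ with a suitable phase. This gives $2|\langle\zeta,B\psi\rangle|\le\mathfrak n(\psi)\|K^{1/2}\zeta\|$ for all $\zeta\in D(K)$. $\square$

## III. The mass shell in the presence of an infrared cutoff

In this section, $\sigma>0$. Set $|\!|\!|f|\!|\!|:=\sum_n\|1_nf\|$, so that $|\!|\!|g|\!|\!|\le C$. Suppose that $|G|\le2|g|$ and that $\varphi\in\mathcal D$ is a unit vector with $\langle\varphi,H[G,0]\varphi\rangle\le E_\sigma[G]+\sigma$. For every nonempty shell, (II.11) with $\tau=\tau_n$ gives $\langle\varphi,N_n\varphi\rangle\le C$. Consequently,
$$\|v_j\varphi\|\le C,\qquad\|\Phi(f)\varphi\|\le C|\!|\!|f|\!|\!|. \tag{III.1}$$

For $|u|\le1$, let $\gamma(u):=1-\sqrt{1-u^2}$. Then $u^2/2\le\gamma(u)\le u^2$, and
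$$\mathcal E_\mu(P)=\sup_{|u|<1}\big(u\cdot P-\mu\gamma(u)\big),\qquad\mu\ge0. \tag{III.2}$$
For $|u|<1$, define
$$f_u(k):=\frac{u\cdot g(k)}{|k|-u\cdot k}.$$
On each circle $|k|=r$, one has
$$\frac{r^2}2\int(u\cdot g)f_u\,d\theta=\kappa\gamma(u),\qquad r^2\int\big(gf_u+\tfrac12kf_u^2\big)\,d\theta=\kappa\nabla\gamma(u),$$
$$\frac{r^2}2\int\omega f_u^2\,d\theta=\kappa\big(u\cdot\nabla\gamma(u)-\gamma(u)\big)=\frac{\kappa\gamma(u)}{\sqrt{1-u^2}}. \tag{III.3}$$
The first formula is an elementary integral, the second is its gradient in $u$, and the third follows from the first two.

We denote by $W(f)$ the Weyl operator with $W(f)^*a(k)W(f)=a(k)+f(k)/\sqrt2$.

**Lemma III.1.** *For all $P$ and all $|u|<1$,*
$$E_\sigma(P)-u\cdot P\ge E_\sigma-M_\sigma\gamma(u)-Cu^2 .$$

*Proof.* Since $P=v+P^f+A$,
$$H_\sigma(P)-u\cdot P=\tfrac12(v-u)^2-\tfrac12u^2+d\Gamma(\omega-u\cdot k)-\Phi(u\cdot g).$$
Split $f_u=f_u^{\rm ev}+f_u^{\rm odd}$ into its even and odd parts in $k$. By (III.3), conjugation with $W(f_u)$ turns the right-hand side into
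$$\tfrac12\big(b-P^f-\Phi(G_u)\big)^2+d\Gamma(\omega-u\cdot k)-\tfrac12u^2-M_\sigma\gamma(u),$$
where
$$G_u:=g+kf_u^{\rm ev}=g+\frac{k\,(u\cdot k)(u\cdot g)}{\omega^2-(u\cdot k)^2},\qquad b=\mathrm{const}-\Phi(kf_u^{\rm odd}).$$
The components of $G_u$ are real and odd, and those of $b$ are real polynomials. By (II.8),
$$\langle\varphi,d\Gamma(\omega-u\cdot k)\varphi\rangle\ge(1-u^2)\|\omega^{1/2}\xi\|^2 .$$
Lemma II.2(i) therefore yields
$$E_\sigma(P)-u\cdot P\ge(1-u^2)E_\sigma[G_u]-\tfrac12u^2-M_\sigma\gamma(u).$$
If $|u|>\frac12$, the claim follows from $E_\sigma[G_u]\ge0$ and $E_\sigma\le C$. If $|u|\le\frac12$, then $|G_u-g|\le\frac43u^2|g|$. We test $H[g,0]$ on a minimizing sequence for $H[G_u,0]$, and (III.1) gives $E_\sigma\le E_\sigma[G_u]+Cu^2$. $\square$

**Lemma III.2.** *For every $P$ there is a $u$ with $|u|\le1$ such that*
$$E_\sigma(P)-u\cdot P\le E_\sigma-M_\sigma\gamma(u)+Cu^2 .$$

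*Proof.* For $|u|\le1$, we dress the modes on the circle $|k|=r$ with the reduced velocity $w=w(r):=(1-r/\Lambda)u$. That is, we set $\tilde f_u(k):=f_{w(|k|)}(k)$. Note that $1-w^2\ge r/\Lambda$. By (III.3),
$$p(u):=\langle g,\tilde f_u\rangle+\tfrac12\langle\tilde f_u,k\tilde f_u\rangle=\kappa\int_\sigma^\Lambda\nabla\gamma(w)\,\frac{dr}r .$$
We have $(u-w)\cdot\nabla\gamma(w)\ge0$ and $\gamma(u)-\gamma(w)\le2u^2\sqrt{r/\Lambda}$. Hence
$$\tfrac12\langle\tilde f_u,\omega\tilde f_u\rangle-u\cdot p(u)\le-\kappa\int_\sigma^\Lambda\gamma(w)\,\frac{dr}r\le-M_\sigma\gamma(u)+4\kappa u^2 . \tag{III.4}$$
The last formula in (III.3) gives $\|1_n\omega\tilde f_u\|^2\le Cu^2\tau_n^{1/2}$. Moreover, $f_w+f_{-w}=\omega^{-1}(w\cdot k)(f_w-f_{-w})$. Therefore
$$|\!|\!|\omega\tilde f_u|\!|\!|\le C|u|,\qquad|\!|\!|\omega(\tilde f_u+\tilde f_{-u})|\!|\!|\le Cu^2 . \tag{III.5}$$

Let $\varphi$ run through a minimizing sequence for $H_\sigma(0)$, and let $v$ be the velocity at $P=0$. The expectation value of $H_\sigma(p(u))$ in $W(\tilde f_u)\varphi$ is
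$$\langle\varphi,H_\sigma(0)\varphi\rangle+\tfrac12\langle\tilde f_u,\omega\tilde f_u\rangle+\tfrac12\sum_j\|\Phi(k_j\tilde f_u)\varphi\|^2+\Big\langle\varphi,\Big(\Phi(\omega\tilde f_u)-\sum_jv_j\circ\Phi(k_j\tilde f_u)\Big)\varphi\Big\rangle .$$
Since $p(-u)=-p(u)$ and $E_\sigma(\cdot)$ is even, we may average over $\pm u$. By (III.1) and (III.5), the last two terms then contribute at most $Cu^2$. With (III.4), this proves the claim for $P=p(u)$.

The vector $p(u)$ is continuous in $u$ and points in the direction of $u$. Every remaining $P$ is therefore of the form $p(u)+(s+n\Lambda)u$, with $|u|=1$, $0\le s<\Lambda$ and $n\in\mathbb N_0$. For $n=0$, the same trial vectors prove the claim, because the shift $su$ changes their energy by at most $C$. For $n>0$, we use the inequality
$$E_\sigma(P'+\Lambda u)\le E_\sigma(P')+\Lambda .$$
To verify it, let $h_i\in\mathfrak h_\sigma$ be unit vectors whose supports shrink to the point $\Lambda u$. For $\varphi\in\mathcal D$,
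$$H_\sigma(P'+\Lambda u)a^*(h_i)\varphi=a^*(h_i)\big(H_\sigma(P')+\Lambda\big)\varphi+o(1),$$
and $\langle a^*(h_i)\varphi,a^*(h_i)\varphi'\rangle\to\langle\varphi,\varphi'\rangle$, since $h_i\to0$ weakly. $\square$

**Theorem III.3.** *There is a constant $C_0=C_0(\kappa,\Lambda)$ such that (I.4) holds for all $P\in\mathbb R^2$ whenever $M_\sigma>C_0$.*

*Proof.* Combine the two lemmas with $u^2\le2\gamma(u)$ and (III.2). $\square$

**Corollary III.4.** *Without infrared cutoff, $E_0(P)=E_0$ for all $P\in\mathbb R^2$.*

*Proof.* By (II.10) and (I.4),
$$E_0\le E_0(P)\le E_0+\frac{P^2}{2(M_\tau-C_0)}+\frac{\kappa\tau}2$$
for all small $\tau>0$. $\square$

## IV. Existence and absence of ground states

Let $\sigma>0$, $K=K_\sigma(0)$ and $R_k:=(K_\sigma(-k)+|k|)^{-1}$. By (II.10), $\|R_k\|\le|k|^{-1}$. Since $k\cdot g=0$, we have
$$a(k)K=(K_\sigma(-k)+|k|)\,a(k)-2^{-1/2}g(k)\cdot v$$
on $\mathcal D$. Moreover, $D(K)\subset D(N)$ by (II.4). Testing against vectors in the core $\mathcal D$, we obtain the pull-through formula
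$$a(k)\psi=R_k\big(2^{-1/2}g(k)\cdot v\psi+a(k)K\psi\big),\qquad\psi\in D(K^2), \tag{IV.1}$$
for almost every $k$.

**Lemma IV.1.** *If $\psi_\sigma$ are normalized ground states of $H_\sigma(0)$, then*
$$\lim_{\tau\to0}\ \limsup_{\sigma\to0}\int_{|k|\le\tau}\|a(k)\psi_\sigma\|^2\,d^2k=0 .$$

*Proof.* Write $\psi=\psi_\sigma$ and $w_l:=K^{-1/2}v_l\psi$. By Corollary II.4, $\|w_l\|\le1$. Let $|k|\le\frac14$ and $R:=(K+|k|)^{-1}$. By (II.12),
$$\|R^{1/2}(-k\cdot v+k^2/2)R^{1/2}\|\le|k|^{1/2}.$$
The Neumann series then gives $\|(R_k-R)v_l\psi\|\le2\|R^{1/2}v_l\psi\|\le2$. For $\tau\le\frac14$, it follows from (IV.1) that
$$\int_{|k|\le\tau}\|a(k)\psi\|^2d^2k\le C\tau+C\sum_l\int_0^\tau\|(K+r)^{-1}v_l\psi\|^2dr=C\tau+C\sum_l\Big\langle w_l,\frac\tau{K+\tau}w_l\Big\rangle .$$
Now fix $\rho\in(\sigma,\Lambda)$ and use (II.2) with $c=1_{>\rho}$. By (II.7),
$$M_\rho w_l=iK^{1/2}Y_l\psi+K^{-1/2}\Big(A_l[c]-\sum_jv_j\circ T_{jl}\Big)\psi .$$
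By (II.5), $\|T_{jl}\psi\|^2\le CM_\rho$ and $\|Y_l\psi\|\le C_\rho$, uniformly in $\sigma$. Lemma II.3 and Corollary II.4 bound the last term by $CM_\rho^{1/2}$. Hence
$$\Big\langle w_l,\frac\tau{K+\tau}w_l\Big\rangle^{1/2}\le C_\rho\tau^{1/2}+CM_\rho^{-1/2}.$$
Let $\sigma\to0$, then $\tau\to0$, and finally $\rho\to0$. $\square$

**Lemma IV.2.** *Let $\psi_i$ be unit vectors satisfying one of the following conditions:*

(a) *$\sigma>0$ is fixed, and $\psi_i\in\operatorname{Ran}1(K_\sigma(0)\le1/i)$;*

(b) *$\psi_i$ is a ground state of $H_{\sigma_i}(0)$, where $0<\sigma_i\to0$.*

*Then $\langle\psi_i,N\psi_i\rangle$ is bounded, and a subsequence of $(\psi_i)$ converges in norm.*

*Proof.* In case (a), take $\tau=\sigma$. The last term in (IV.1) tends to zero in $L^2(d^2k)$, because $\|N^{1/2}K\psi_i\|\to0$. In case (b), this term vanishes, and by Lemma IV.1 we may choose $\tau$ so that the region $|k|\le\tau$ contributes arbitrarily little for large $i$. In both cases, $\langle\psi_i,N\psi_i\rangle$ is bounded.

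On $\tau<|k|\le\Lambda$, the resolvent identity shows that the functions $k\mapsto R_kv_j\psi_i$ are Lipschitz, uniformly in $i$. Divide this annulus into finitely many small cells, and let $\mathsf p$ be the projection onto the span of the restrictions of $g_1,g_2$ to the cells. By (IV.1), $\limsup_i\langle\psi_i,d\Gamma(1-\mathsf p)\psi_i\rangle$ can be made arbitrarily small. The projection $\Gamma(\mathsf p)1(N\le n)$ has finite rank, and
$$1-\Gamma(\mathsf p)1(N\le n)\le d\Gamma(1-\mathsf p)+N/n .$$
Hence the sequence is precompact. $\square$

**Theorem IV.3.** (i) *For $\sigma>0$, $E_\sigma$ is a simple isolated eigenvalue of $H_\sigma(0)$. If $M_\sigma>C_0$, the mass (I.2) exists and $|m_\sigma-M_\sigma|\le C_0$.*

(ii) *$H_0(0)$ has a ground state $\psi$. It is unique up to a factor, and $\psi\in D(N^{1/2})$.*

(iii) *For $P\ne0$, $H_0(P)$ has no ground state.*

*Proof.* *Uniqueness.* Let $\sigma\ge0$ and $K=K_\sigma(0)$. The proof of Lemma II.2(i) and lower semicontinuity show that passing from $\varphi$ to $|\varphi|$ does not increase the quadratic form of $K$. By the Beurling–Deny criterion [16, Theorem XIII.50], $e^{-K}$ preserves positivity. By the Perron–Frobenius theorem [16, Theorem XIII.43], $\dim\ker K\le1$ unless $e^{-K}$ commutes with multiplication by a nonconstant indicator function $1_S$.

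In that case, $1_S=1_S\Omega\in D(K)\subset D(H^f)$. Choose $F\in C_c^\infty(\mathbb R)$ with $F(0)=0$, $F(1)=1$ and $F'(0)=F'(1)=0$. Then $1_S=F(1_S)$, and the chain rule gives $\omega^{1/2}a1_S=F'(1_S)\,\omega^{1/2}a1_S=0$. So $1_S$ is constant, a contradiction.

(i) By Lemma IV.2(a), $E_\sigma$ is not in the essential spectrum. Since $H_\sigma(P)=H_\sigma(0)+P\cdot v+P^2/2$ is an analytic family of type A, $E_\sigma(P)$ is analytic near $P=0$. Expanding (I.4) to second order gives the bound on $m_\sigma$.

(ii) By Lemma IV.2(b), ground states $\psi_{\sigma_i}$ converge to a unit vector $\psi\in D(N^{1/2})$. Let $H^{(i)}$ be the operator on $\mathcal F_0$ obtained from $H_0(0)$ by replacing $g$ by $1_{>\sigma_i}g$. For $\varphi\in\mathcal D$, we have $\langle H^{(i)}\varphi,\psi_{\sigma_i}\rangle=E_{\sigma_i}\langle\varphi,\psi_{\sigma_i}\rangle$ and $H^{(i)}\varphi\to H_0(0)\varphi$. By (II.10), $E_{\sigma_i}\to E_0$. Hence $\psi$ is a ground state.

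(iii) Let $\psi$ be a normalized ground state of $H_0(P)$. By Corollary III.4, $K_0(P)\psi=0$. Lemma II.3 and Corollary II.4 give $\|K^{-1/2}Q^\tau_l\psi\|^2\le C(1+M_\tau)$. Lemma II.1 and (II.7) give $\|KQ^\tau_l\psi\|\le C\tau$. By Hölder's inequality for the spectral measure,
$$\|Q_l^\tau\psi\|^3\le\|K^{-1/2}Q_l^\tau\psi\|^2\,\|KQ^\tau_l\psi\|\le C(1+M_\tau)\tau\to0\qquad(\tau\to0).$$
On the other hand, $Q^\tau\varphi\to P\varphi$ for all $\varphi\in\mathcal D$, by (II.3). Hence $P=0$. $\square$

## V. The frequency-dependent mass and the spreading of the ground state

In this section, $\sigma=0$, $P=0$, and $\psi$ is the normalized ground state. For small $\lambda>0$, we choose
$$c:=\frac{\omega^2}{\omega^2+\lambda^2},\qquad M:=M[c]=\frac\kappa2\log\Big(1+\frac{\Lambda^2}{\lambda^2}\Big),$$
and set
$$Y:=Y_1[c],\qquad T_j:=T_{j1}[c],\qquad B:=v_1+P^f_1+\sum_jv_j\circ T_j .$$
Since $\psi\in D(N^{1/2})$, the vectors $T_j\psi$ converge as $\lambda\to0$. We apply Lemma II.3 and Corollary II.4 to $B$, and to the difference of the operators $B$ for two values of $\lambda$. This shows that $K^{-1/2}B\psi$ converges in $(\ker K)^\perp$. Define
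$$\chi(O,O'):=2\operatorname{Re}\Big\langle O\psi,\frac K{K^2+\lambda^2}\,O'\psi\Big\rangle .$$
Since $K^2(K^2+\lambda^2)^{-1}\to1$ strongly on $(\ker K)^\perp$, the following limit exists and is finite:
$$m_*:=\lim_{\lambda\to0}\Big(\chi(B,B)-\sum_j\|T_j\psi\|^2\Big). \tag{V.1}$$

**Lemma V.1.** *For $O=v_1$ and for $O=B$,*
$$\big|-2\operatorname{Im}\langle O\psi,Y\psi\rangle-M\chi(O,v_1)-\chi(O,B)\big|\le C\lambda^{1/5}.$$

*Proof.* Let $A':=A_1[1-c]$. Because $P=0$, we have $A'=-v_1-P^f_1-A_1[c]$, so $A'$ is $K$-bounded. Put
$$y_j:=ik_j(1-c)g_1,\qquad S_j:=\Phi(y_j),\qquad U:=\sum_jv_j\circ S_j .$$
From (II.1), (II.2) and $\omega^2(1-c)=\lambda^2c$, we get
$$\dot Y=Mv_1+B+A',\qquad\dot A'=\lambda^2Y-U .$$
We apply both equations to $\psi$, use (II.7), and eliminate $A'\psi$. The result is
$$Y\psi=-i\,\frac K{K^2+\lambda^2}\,(Mv_1+B)\psi+\frac1{K^2+\lambda^2}\,U\psi .$$
It remains to estimate
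$$|\langle O\psi,(K^2+\lambda^2)^{-1}U\psi\rangle|\le\frac2\lambda\,\|K^{-1/2}O\psi\|\,\|(K+\lambda)^{-1/2}U\psi\| . \tag{V.2}$$

First, $\|S_j\psi\|\le C\|y_j\|\le C\lambda^{3/2}$. Next, $\langle g_l,y_j\rangle=0$, because the integrand is odd. So (II.1), (II.5) and (II.7) give
$$\|KS_j\psi\|\le C\|\omega^{1/2}y_j\|\le C\lambda^2M^{1/2}.$$
It follows that $\|(K+\lambda)^{1/2}S_j\psi\|\le C\lambda^{7/4}M^{1/4}$. By (II.1),
$$U=\sum_jv_jS_j+\tfrac i2\lambda^2A_1[c],$$
and $\|A_1[c]\psi\|\le C$. With (II.12), we conclude that $\|(K+\lambda)^{-1/2}U\psi\|\le C\lambda^{5/4}M^{1/4}$. Hence (V.2) is at most $C(\lambda M)^{1/4}\le C\lambda^{1/5}$. $\square$

**Theorem V.2.** *The mass (I.3) satisfies (I.5), with $m_*$ given by (V.1).*

*Proof.* By (II.2) and $i[P^f_1,Y]=-T_1$,
$$i[v_1,Y]=M+T_1,\qquad i[B,Y]=M(1+T_1)+\sum_jT_j^2 .$$
As identities of quadratic forms, these extend to $D(K)$. With $\vartheta:=\langle\psi,T_1\psi\rangle$, Lemma V.1 gives
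$$M+\vartheta=M\chi(v_1,v_1)+\chi(v_1,B)+O(\lambda^{1/5}),$$
$$M(1+\vartheta)+\sum_j\|T_j\psi\|^2=M\chi(v_1,B)+\chi(B,B)+O(\lambda^{1/5}).$$
Recall that $1/m(\lambda)=1-\chi(v_1,v_1)$. Eliminating $\chi(v_1,B)-\vartheta$ from the two equations, we find
$$\frac M{m(\lambda)}=1-\frac{m_*+o(1)}M+O(\lambda^{1/5}).$$
Hence $m(\lambda)=M+m_*+o(1)$, and $M=\kappa\log(\Lambda/\lambda)+o(1)$. $\square$

The convergence of the finite part of the mass permits a Tauberian argument of de Haan type.

**Corollary V.3.** *As $t\to\infty$,*
$$\sum_{j=1,2}\|X_j(t)\psi\|^2=\big(1+o(1)\big)\,\frac{\pi t}{\kappa\log^2t}.$$

*Proof.* Let $\nu$ be the spectral measure of $K$ in the vector $\sqrt2\,K^{-1/2}v_1\psi$. Since $m(\lambda)\to\infty$, it is a probability measure on $(0,\infty)$, and
$$\frac1{m(\lambda)}=\int\frac{\lambda^2}{s^2+\lambda^2}\,d\nu(s),\qquad\|X_1(t)\psi\|^2=\int\frac{1-\cos st}s\,d\nu(s).$$
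Define $\nu_\lambda(\Delta):=\kappa(\log\lambda)^2\,\nu(\lambda\Delta)$. For every $a>0$, (I.5) gives
$$\int\frac{(a^2-1)s^2}{(s^2+a^2)(s^2+1)}\,d\nu_\lambda(s)=\kappa(\log\lambda)^2\Big(\frac1{m(a\lambda)}-\frac1{m(\lambda)}\Big)\longrightarrow\log a . \tag{V.3}$$
The case $a=2$ shows that $\nu([s,2s])\le C/\log^2s$ for small $s$. It follows that, for small $\lambda$,
$$\nu_\lambda([2^n,2^{n+1}])\le C(1+n^2),\qquad n\in\mathbb Z.$$
Indeed, use the preceding bound if $2^n\le\lambda^{-1/2}$, and $\nu\le1$ otherwise.

Thus $(\nu_\lambda)$ is vaguely precompact on $(0,\infty)$, and we may pass to the limit against continuous functions bounded by a multiple of $\min(s,1/s)$. The measure $ds/s$ gives the value $\log a$ in (V.3). By uniqueness of the Stieltjes transform in the variable $s^2$, it is the only limit point. Taking $\lambda=1/t$, we obtain
$$\frac{\kappa\log^2t}t\,\|X_1(t)\psi\|^2\longrightarrow\int_0^\infty\frac{1-\cos s}{s^2}\,ds=\frac\pi2 .$$
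By rotation invariance, $X_2$ contributes the same amount. $\square$

## VI. Motion at arbitrary energy

In this section, $\sigma=0$. We first work in a single fiber, and all estimates are uniform in $P$.

**Lemma VI.1.** *Let $L\ge1$ be an integer and $\tau:=\tau_L$. There are symmetric operators $Z_l$ and $B_l$ on $\mathcal D$, with $Z_l$ bounded relative to $K$, such that*
$$\kappa L\,v_l=Q_l^\tau+\dot Z_l-B_l . \tag{VI.1}$$
*For unit vectors $\varphi\in\mathcal D$, with $\epsilon:=\langle\varphi,K\varphi\rangle$, one has*
$$|\langle\varphi,B_l\varphi\rangle|\le C\sqrt\epsilon\;\|(K+1)\varphi\|, \tag{VI.2}$$
$$|\langle\varphi,Z_l\varphi\rangle|\le C\tau^{-1}\big(\sqrt\epsilon+\epsilon+\sqrt\tau\big), \tag{VI.3}$$
$$|\langle\varphi,\dot Q_l^\tau\varphi\rangle|\le C\tau\,(1+\epsilon)^{1/2}(\epsilon+\tau)^{1/2}. \tag{VI.4}$$

*Proof.* Let $Y^n_l:=Y_l[1_n]$ and $T^n_{jl}:=T_{jl}[1_n]$, and note that $M[1_n]=\kappa$. We write $\partial_m:=i[v_m,\cdot\,]$. By (II.1), $\partial_mT^n_{jl}=-\Phi(i1_nk_mk_jg_l/\omega)$. Define the real polynomial
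$$Z_l:=\sum_{n<L}\Big(Y^n_l-\frac1\kappa\sum_jY^n_jT^n_{jl}\Big).$$
By (II.2), the terms linear in $T^n$ cancel in $\partial_mZ_l$. We find
$$\partial_mZ_l=\kappa L\,\delta_{ml}-F_{ml},\qquad F_{ml}:=\frac1\kappa\sum_{n<L}\sum_j\big(T^n_{mj}T^n_{jl}+Y^n_j\,\partial_mT^n_{jl}\big),$$
$$\omega\nabla Z_l=i1_{>\tau}g_l-h_l,\qquad h_l:=\frac1\kappa\sum_{n<L}\sum_j\big(T^n_{jl}\,i1_ng_j+Y^n_j\,1_nk_jg_l\big).$$
The Leibniz rule gives
$$\dot Z_l=\mathcal J(\partial Z_l,\omega\nabla Z_l)=\kappa Lv_l-A_l[1_{>\tau}]-\mathcal J(F_{\cdot l},h_l).$$
This is (VI.1), with $B_l:=v_l+P^f_l-\mathcal J(F_{\cdot l},h_l)$.

Let $\Theta_n$ be the sum of the squares of the finitely many fields $\tau_nY^n_j$, $T^n_{jl}$ and $\tau_n^{-1}\partial_mT^n_{jl}$. Since the shells are disjoint, we have the pointwise bounds
$$|F_{ml}|+\|\omega^{-1/2}h_l\|_{\mathfrak h}^2\le C\sum_{n<L}\Theta_n,\qquad|Z_l|\le C\sum_{n<L}\tau_n^{-1}\big(\Theta_n^{1/2}+\Theta_n\big). \tag{VI.5}$$
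Each field in $\Theta_n$ has the form $\Phi(f)$, with $f$ supported in the $n$-th shell and $\|f\|^2\le C\tau_n$. Therefore
$$\Theta_n\le C\tau_n(N_n+1),\qquad\Theta_n^2\le C\tau_n^2(N_n+1)^2 .$$
Different shells correspond to different tensor factors, so the first inequality may be multiplied for $n\ne n'$. This yields
$$\Big(\sum_{n<L}\Theta_n\Big)^2\le C\Big(\sum_n\tau_n(N_n+1)\Big)^2\le C(H^f+1)^2 .$$
Together with (VI.5), (II.4) and Lemma II.3, this proves (VI.2) and the $K$-boundedness of $Z_l$.

By (II.11), $\langle\varphi,\Theta_n\varphi\rangle\le C(\epsilon+\tau_n)$. Inserting this in (VI.5) and summing the geometric series gives (VI.3).

Finally, the fields $\Phi(f)$ occurring in $\dot Q^\tau$ have $|f|\le1_{\le\tau}\omega|g|$. For these, (II.6) holds with $H^f_{\le\tau}$ in place of $H^f$, and (II.11) gives $\|\Phi(f)\varphi\|\le C\tau(\epsilon+\tau)^{1/2}$. Since $\|v_j\varphi\|^2\le C(1+\epsilon)$, (VI.4) follows. $\square$

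**Lemma VI.2.** *Let $\delta>0$ and $\Pi_\delta:=1(K\le\delta)$. For $t\ge e/\Lambda$, put $L:=\lfloor\log(\Lambda t)\rfloor$ and $\tau:=\tau_L$. Then*
$$\Big\|\Big(\frac{\kappa L}tX_l(t)-Q^\tau_l\Big)\Pi_\delta\Big\|\le C(1+\delta)\Big(\sqrt\delta+\frac1{\sqrt t}+\frac L{\delta t}\Big).$$

*Proof.* Note that $1\le\tau t<e$. Set $V:=\kappa Lt^{-1}X_l(t)-Q_l^\tau$ and $\Pi:=\Pi_{2\delta}$. By (VI.2), $B_l$ is a bounded quadratic form on $D(K)$. Hence (VI.1)–(VI.4) extend to $D(K)$ in the sense of forms. We compress (VI.1) to $\operatorname{Ran}\Pi$ and average it over the time interval $[0,t]$. The compressed operators are self-adjoint, so their norms are controlled by their expectation values. We obtain
$$\|\Pi V\Pi\|\le\frac2t\|\Pi Z_l\Pi\|+\|\Pi B_l\Pi\|+t\,\|\Pi\dot Q^\tau_l\Pi\|\le C(1+\delta)\big(\sqrt\delta+t^{-1/2}\big).$$

It remains to bound $V':=(1-\Pi)V\Pi_\delta$. On $\operatorname{Ran}\Pi_\delta$, we have $i[K,X_l(t)]=e^{itK}v_le^{-itK}-v_l$. By Lemma II.1, $V'$ maps into $D(K)$, and $\|[K,V']\|\le C(1+\delta)L/t$. Moreover,
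$$2\delta\|V'\|\le\|KV'\|\le\|[K,V']\|+\delta\|V'\| .$$
Thus $\|V'\|\le C(1+\delta)L/(\delta t)$. $\square$

We now pass to the full Hilbert space. The regular states mentioned in Section I are the vectors in
$$\mathcal X_\delta:=\mathcal X\cap\operatorname{Ran}1(\mathbf H\le E_0+\delta),\qquad\mathcal X:=D(\mathbf H)\cap D(|x|)\cap D(|P|)\cap D(N^{1/2}).$$

**Theorem VI.3.** *For every $\delta>0$ and every $\Psi\in\mathcal X_\delta$, inequality (I.6) holds, with $C=C(\kappa,\Lambda)$.*

*Proof.* We have $e^{-ip\cdot x}\mathbf He^{ip\cdot x}=\mathbf H+p\cdot v+p^2/2$. Differentiating Duhamel's formula at $p=0$, we see that $e^{-it\mathbf H}\Psi\in D(|x|)$ and
$$x(t)\Psi=x\Psi+X(t)\Psi,\qquad\Psi\in\mathcal X. \tag{VI.6}$$
By (II.3),
$$\|(Q^\tau-P)\Psi\|\le C\sqrt\tau\,\|(N+1)^{1/2}\Psi\|\to0\qquad(\tau\to0).$$
Now apply Lemma VI.2 in each fiber, and use $L/\log t\to1$. $\square$

**Corollary VI.4.** (i) *For every $\Psi\in\mathcal H$,*
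$$\lim_{R\to\infty}\ \limsup_{t\to\infty}\big\|1\big(|x|>Rt/\log t\big)\,e^{-it\mathbf H}\Psi\big\|=0 .$$

(ii) *For every $p\in\mathbb R^2$ and $\varepsilon>0$, there is a unit vector $\Psi\in\mathcal X$ such that*
$$\limsup_{t\to\infty}\Big\|\Big(\frac{\kappa\log t}t\,x(t)-p\Big)\Psi\Big\|\le\varepsilon .$$

*Proof.* We first show that $F(\mathbf H)\mathcal X\subset\mathcal X$ for $F\in C_c^\infty(\mathbb R)$. For $\rho>0$, the operator $N_{>\rho}:=d\Gamma(1_{>\rho})$ and its derivative $\dot N_{>\rho}=\sum_jv_j\circ\Phi(i1_{>\rho}g_j)$ are $\mathbf H$-bounded. With $\Psi\in\mathcal X$ and $\Psi_t:=e^{-it\mathbf H}\Psi$, this gives
$$\Big|\frac d{dt}\langle\Psi_t,N_{>\rho}\Psi_t\rangle\Big|\le C\|(\mathbf H+1)\Psi\|\,\|(N_{>\rho}+1)^{1/2}\Psi_t\|,$$
uniformly in $\rho$. So $\|N^{1/2}\Psi_t\|$ grows at most linearly in $|t|$. By (VI.6), the same is true of $\|x\Psi_t\|$, while $P$ is conserved. Writing $F(\mathbf H)$ as a Fourier integral proves the inclusion.

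(i) Since $\mathcal X$ is dense, so is $\bigcup_\delta\mathcal X_\delta$. On this set, the claim follows from Theorem VI.3 and Chebyshev's inequality. It extends to $\mathcal H$ by approximation.

(ii) Choose $\delta$ so that $C\sqrt\delta(1+\delta)\le\varepsilon/2$ in (I.6). Let $F\in C_c^\infty(\mathbb R)$ equal $1$ near $E_0$ and vanish above $E_0+\delta$. By Corollary III.4, $F(H_0(P))\neq0$ for every $P$. Hence there is a $\Psi_0\in\mathcal X$, supported in $|P-p|<\varepsilon/2$, with $F(\mathbf H)\Psi_0\ne0$. Normalize this last vector and apply Theorem VI.3. $\square$
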